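\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\Sph}{S^{n-1}}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Int}{int}

\title[Algebraic floating bodies]{Algebraic Floating Bodies of Smooth Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

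\begin{document}

\begin{abstract}
Let $K$ be a convex body with $C^\infty$ semialgebraic boundary in
an odd dimension $n\ge3$. We prove that, unless $K$ is an ellipsoid,
only finitely many level sets of its cutoff volume function are
algebraic. Their number is bounded in terms of $n$ and the degree of
the boundary. In particular, only finitely many floating bodies of
$K$ with nonempty interior are semialgebraic. This strengthens the
recent solution of Arnold's problem on algebraically integrable
convex bodies. We also prove that, in every dimension, one
nonalgebraic level set determines a smooth semialgebraic convex body.
\end{abstract}
\maketitle

\section{Introduction}

Lemma~XXVIII in the first book of Newton's \emph{Principia}
\cite{Newton} asserts that the area which a line cuts from a smooth
oval is never an algebraic function of the line. For a ball in $\R^3$
the corresponding volume is algebraic, as Archimedes knew. Arnold
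\cite[Problem~1990-27]{Arnold} asked whether odd-dimensional
ellipsoids are the only smooth convex bodies of this kind. Vassiliev
\cite{Vassiliev} excluded all even dimensions. Shan \cite{Shan}
recently settled the odd dimensions, by a reduction to the theorem of
Koldobsky, Merkurjev, and Yaskin \cite{KMY} on polynomial section
functions. The history of the problem is surveyed in \cite{ABKVY}.

These theorems concern the volume function as a whole. In hydrostatics
and in convex geometry one meets its level sets, and a transcendental
function may have only algebraic level sets. The area cut from a disk
is an example, and Section~\ref{sec:example} gives unbounded examples
in every dimension. We study Arnold's problem for individual level
sets.

Write $H=(\xi,t)\in\Sph\times\R$ for the oriented hyperplane
$\xi\cdot x=t$. For a convex body $K\subset\R^n$, put
\[
 V_K(H)=\vol\bigl(K\cap\{\xi\cdot x\le t\}\bigr),
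 \qquad
 \Omega_K=\{H:0<V_K(H)<\vol K\}.
\]
For $0<\delta<\vol K$, the \emph{level} $Y_\delta$ and the
\emph{floating body} $K_\delta$ are
\[
 Y_\delta=\{H:V_K(H)=\delta\},
 \qquad
 K_\delta=\bigcap_{(\xi,t)\in Y_\delta}\{\xi\cdot x\ge t\}.
\]
We speak of a floating body only when $K_\delta$ has nonempty interior.

\begin{definition}
A \emph{Nash body} is a convex body with $C^\infty$ semialgebraic
boundary. Its \emph{degree} is the least degree of a nonzero
polynomial vanishing on the boundary. A level $Y_\delta$ is
\emph{algebraic} if a nonzero homogeneous polynomial in $(\xi,t)$
vanishes on it.
\end{definition}

Floating bodies go back to Dupin, and the convex version above is due
to B\'ar\'any and Larman \cite{BL} and to Sch\"utt and Werner
\cite{SW}. In statistics they are the halfspace depth regions of the
uniform distribution on $K$; see \cite{NSW}. The floating bodies of an
ellipsoid are ellipsoids, and those of a polytope are semialgebraic
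\cite{BDM}. Our main theorem shows that other Nash bodies in odd
dimensions behave in the opposite way.

\begin{theorem}\label{thm:main}
For every odd $n\ge3$ and every $D$ there is a number $N(n,D)$ with
the following property. If $K\subset\R^n$ is a Nash body of degree at
most $D$ and is not an ellipsoid, then at most $N(n,D)$ of its levels
are algebraic. In particular, at most $N(n,D)$ of its floating bodies
are semialgebraic.
\end{theorem}

Some exception must be allowed, since the level $\delta=\frac12\vol K$
of a centrally symmetric body is algebraic. Theorem~\ref{thm:main}
contains the main theorem of \cite{Shan}. Indeed, a smooth convex body
with algebraic $V_K$ is a Nash body \cite[Lemma~2.1]{Shan}, and
specializing the equation of $V_K$ gives infinitely many algebraic
levels. Semialgebraicity of $K$ need not be assumed if the degrees of
the floating bodies are bounded.

\begin{corollary}\label{cor:bounded}
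Let $n\ge3$ be odd. A convex body $K\subset\R^n$ with $C^\infty$
boundary is an ellipsoid if and only if, for some sequence
$\delta_j\to0$, the boundaries $\partial K_{\delta_j}$ lie in algebraic
hypersurfaces of bounded degree.
\end{corollary}

The method also applies to the two classical centers of hydrostatics.
For $H\in\Omega_K$, let $c_K(H)$ be the centroid of the section
$K\cap H$, and let $b_K(H)$ be the centroid of the cap
$K\cap\{\xi\cdot x\le t\}$.

\begin{theorem}\label{thm:centroid}
Let $n\ge3$ be odd, and let $K\subset\R^n$ be a Nash body. If $c_K$ or
$b_K$ is a semialgebraic map, then $K$ is an ellipsoid.
\end{theorem}

A basic uniqueness question asks whether a convex body is determined
by one of its floating bodies. See \cite{KO} for the case of a ball
and \cite{DHM} for polytopes. For Nash bodies, transcendence implies
uniqueness.

\begin{theorem}\label{thm:unique}
Let $n\ge2$, and let $K,L\subset\R^n$ be Nash bodies with a common
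floating body $K_\delta=L_\eta$. If the level $Y_\delta$ of $K$ is not
algebraic, then $K=L$.
\end{theorem}

Thus, in odd dimensions, a Nash body of degree at most $D$ other than
an ellipsoid is determined among all Nash bodies by any one of its
floating bodies, with at most $N(n,D)$ exceptions.

The main new ingredient is topological. Over a level, the boundaries
of the real sections form the unit tangent bundle of $\Sph$. For odd
$n$ its Euler number is $2$, so a fiber is rationally null-homologous
in the total space. Together with the decomposition theorem, this
forces the complexified sections to have infinite monodromy along an
algebraic level (Section~\ref{sec:euler}). That monodromy produces
additional linear relations among the branches of $V_K$ on the level.
In Section~\ref{sec:levels} we show that such relations cannot hold on
an open set of levels, and o-minimality then gives the uniform bound.

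From \cite{Shan} we take the use of a resolution and of Deligne's
semisimplicity theorem, as well as Proposition~\ref{prop:shan}.
Theorem~\ref{thm:unique} uses the Ax--Schanuel theorem for periods
\cite{BT,BCFN}. We do not settle the even-dimensional analogue of
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Notation and terminology}
Unless stated otherwise, $n\ge2$ and $K$ is a Nash body. We write
$M=\partial K$ and $d=n-2$, and we usually omit the subscript $K$.
The $(n-1)$-volume of $K\cap H$ is denoted by $A(H)$.

The hypersurface $M$ is real analytic, and its complex Zariski closure
is an irreducible hypersurface $X=\{F=0\}\subset\C^n$; see
\cite[Propositions~8.1.8 and~8.4.1]{BCR} or \cite[Lemma~2.2]{Shan}.
Let $\overline X\subset\Pj^n$ be its projective closure.

Let $P$ be the projective space of complex hyperplanes in $\Pj^n$.
Forgetting the orientation maps $\Sph\times\R$ locally diffeomorphically
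into the real locus of $P$. This map is injective on $Y_\delta$ when
$\delta\ne\frac12\vol K$, and in that case we regard $Y_\delta$ as a
subset of $P$. The dual of an irreducible variety $S\subsetneq\Pj^n$ is
denoted by $S^*\subset P$. We use biduality, $S^{**}=S$, and the fact
that if $S^*$ is a hypersurface, then its general point has exactly one
tangency with the smooth locus of $S$, which is nondegenerate
\cite{Tevelev}.

\subsection{Levels and floating bodies}

Near any $H\in\Omega$, choose an interior point of the section and an
orthonormal frame of the hyperplane, both depending analytically on
$H$. The radial function of the section is then analytic in $H$ and in
the direction, by the implicit function theorem. Integration in polar
coordinates shows that $A$ and $c$ are real analytic on $\Omega$. The
first variation of volume is
\begin{equation}\label{eq:dV}
 dV=A\,(dt-c\cdot d\xi).
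\end{equation}
Hence $V$ is real analytic, and each $Y_\delta$ is the graph of a real
analytic function $t=T(\xi,\delta)$ on $\Sph$.

\begin{lemma}\label{lem:floating}
\begin{enumerate}
\item Every point of $\Int K$ equals $c(H)$ for some $H\in\Omega$.
\item If a floating body $K_\delta$ is semialgebraic, then $Y_\delta$
is algebraic.
\item If two Nash bodies have a common floating body, then the
corresponding levels coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Int K$, choose $H$ minimizing $V$ among the oriented
hyperplanes through $x$. By \eqref{eq:dV}, the vector $x-c(H)$ is normal
to $H$. It is also parallel to $H$, so $x=c(H)$. This proves (1).

If $x\in\partial K_\delta$, the minimum equals $\delta$. Then
$H\in Y_\delta$, and $H$ supports $K_\delta$ at $x$. Almost every point
of $\partial K_\delta$ has a unique supporting hyperplane. Let $\Theta$
be the set of these hyperplanes, oriented by their inner normals.
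We have $\Theta\subset Y_\delta$, and $c(\Theta)$ has positive
$(n-1)$-dimensional measure. Since $c$ is Lipschitz on $Y_\delta$,
the set $\Theta$ is not a null set in $Y_\delta$.

If $K_\delta$ is semialgebraic, then $\Theta$ is semialgebraic of
dimension at most $n-1$. A nonzero homogeneous polynomial vanishes on
$\Theta$, and by analyticity it vanishes on $Y_\delta$. Finally,
$\Theta$ depends only on the set $K_\delta$. In (3), the two analytic
functions defining the levels therefore agree on a set which is not
null, and so they are equal.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Y$ be a real analytic submanifold of codimension one in real
projective space, contained in a complex algebraic hypersurface $W$.
Then $Y$ lifts to the smooth locus of the normalization of $W$. Near
each point of the lift, the normalization is the complexification of~$Y$.
\end{lemma}

\begin{proof}
At $y\in Y$, the complexification of $Y$ is a smooth hypersurface germ
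contained in $W$, hence an irreducible component of the germ $(W,y)$.
Normalization separates these components and does not change a smooth
one. The local lifts obtained in this way agree on overlaps.
\end{proof}

\section{Resolved sections and their periods}\label{sec:periods}

\subsection{Resolution and the discriminant}

Normalize $\overline X$, resolve the singularities, and make the
inverse image $D_\infty$ of the hyperplane at infinity a simple
normal-crossing divisor. This gives a birational morphism
$\pi:\tX\to\overline X$ with $\tX$ smooth and projective. We do this
without changing the smooth affine part of the normalization.
By Lemma~\ref{lem:lift}, $M$ lifts to
\[
 Z=\tX\setminus D_\infty,
\]
and we identify $M$ with its lift. For $H\in P$, put
$\tX_H=\pi^{-1}(H)$ and $Z_H=Z\cap\tX_H$.

By generic smoothness and induction on dimension, we can partition $Z$
and the strata of $D_\infty$ into finitely many smooth irreducible
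pieces, each of which $\pi$ maps submersively onto a smooth locally
closed set $S\subset\overline X$. We arrange that the dense piece maps
isomorphically onto an open subset of $X$. Set
\[
 \Delta=\bigcup_S\overline S^{\,*},\qquad
 P^\circ=P\setminus\Delta,
\]
and let $\Omega^\circ$ be the part of $\Omega$ lying over $P^\circ$.
A hyperplane $H\in P^\circ$ is transverse to every $S$. Hence $\tX_H$
is smooth of dimension $d$ and transverse to the strata of $D_\infty$.
The triples $(\tX,D_\infty,\tX_H)$ form a locally trivial family over
$P^\circ$, and we obtain local systems with fibers
\[
 \mathsf A=H_{n-1}(Z,Z_H;\C),\qquad \mathsf H=H_d(\tX_H;\C).
\]
Let $\partial:\mathsf A\to\mathsf H$ be the boundary map followed by
the map induced by $Z_H\subset\tX_H$. It commutes with monodromy.
The intersection form $\langle\ ,\ \rangle$ on $\mathsf H$ is
nondegenerate, and it is alternating when $n$ is odd.

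\begin{lemma}\label{lem:bad-level}
If $Y_\delta$ is contained in $\Delta$, then $F\circ c=0$ on $Y_\delta$.
\end{lemma}

\begin{proof}
By analyticity, $Y_\delta$ lies in one of the irreducible varieties
$\overline S^{\,*}$. This variety must be a hypersurface in which
$Y_\delta$ is Zariski dense. By \eqref{eq:dV}, its tangent hyperplane
at a general $H\in Y_\delta$ consists of the hyperplanes through $c(H)$.
Biduality gives $c(H)\in\overline S\subset\overline X$. By continuity
this holds for all $H\in Y_\delta$.
\end{proof}

\subsection{Caps and vanishing cycles}

Let $H=\{\xi\cdot x=t\}$ be a complex affine hyperplane. Choose a vector
$w$ with $\xi\cdot w=1$, and put
\[
 \lambda_H=(\xi\cdot x-t)\,\iota_w(dx_1\wedge\dots\wedge dx_n).
\]
This form vanishes on $H$, its differential is the volume form, and its
pullback to $Z$ is closed. Changing $w$ adds the differential of a form
vanishing on $H$. A flat local section $a$ of $\mathsf A$ therefore has
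a well-defined holomorphic \emph{period}
\[
 V_a(H)=\int_a\lambda_H.
\]
Continuation along a loop $g$ in $P^\circ$ takes $V_a$ to $gV_a=V_{ga}$.

For $H\in\Omega^\circ$, let $\gamma\in\mathsf A$ be the class of
$M\cap\{\xi\cdot x\le t\}$, and put
\[
 v=\partial\gamma=[M\cap H]\in\mathsf H.
\]
Stokes' theorem gives $V_\gamma=V$. Every $H\in\Omega$ is transverse to
$M$, even if it belongs to $\Delta$. Thus, for complex $H'$ close to $H$,
a small deformation near $M\cap H$ turns the real cap into a relative
cycle for $H'$, uniquely up to homology. Consequently $\gamma$ and $v$
extend to flat sections over the part of a complex neighborhood of
$\Omega$ lying over $P^\circ$. We may take this part to be connected,
because $\Delta$ is a proper complex subvariety.

\begin{lemma}\label{lem:PL}
For every base point in $\Omega^\circ$ there is a meridian of the
hypersurface $\overline X^*$ whose monodromy is
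\begin{equation}\label{eq:PL}
 a\mapsto a+\epsilon\langle\partial a,v\rangle\gamma
 \quad\text{on }\mathsf A,
 \qquad
 h\mapsto h+\epsilon\langle h,v\rangle v
 \quad\text{on }\mathsf H,
\end{equation}
where $\epsilon=\pm1$. If $n$ is even, then
$\epsilon\langle v,v\rangle=-2$.
\end{lemma}

\begin{proof}
The supporting hyperplanes of $K$ form a semialgebraic subset of
$\overline X^*$ of real dimension $n-1$, contained in the real locus
of $P$. Hence $\overline X^*$ is a hypersurface and they are Zariski
dense in it. By biduality, $\overline X^*$ is not contained in
$\overline S^{\,*}$ when $\overline S\ne\overline X$. A general
supporting hyperplane is therefore transverse to all the sets $S$,
apart from one nondegenerate tangency at its support point. A nearby
real cap is the Lefschetz thimble of this tangency. The
Picard--Lefschetz formula \cite[Section~6]{Lamotke} gives the assertion
there. Flat transport near $\Omega$ gives it at every base point.
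\end{proof}

The next statement is essentially contained in \cite{Shan}.

\begin{proposition}\label{prop:shan}
If $n\ge3$ is odd and $v=0$, then $K$ is an ellipsoid.
\end{proposition}

\begin{proof}
We use \cite[Lemma~3.1 and Proposition~5.1]{Shan}, which give the
following. Fix a direction $\xi$ outside a proper algebraic set and let
$H=(\xi,t)$ vary with $t$. If a $d$-cycle in $Z_H$ is rationally
null-homologous in $\tX_H$, then the integral over it of any holomorphic
$d$-form on $Z$ extends to an entire function of $t$.

By Stokes' theorem, $A(\xi,t)$ is the integral of a polynomial $d$-form
over $M\cap H$, so it extends to an entire function. It has polynomial
growth by the regularity of the Gauss--Manin connection
\cite[II.7.9]{DeligneODE}. Thus $A(\xi,\cdot)$ is a polynomial for
general $\xi$.

The sets $\{\xi:\partial_t^kA(\xi,\cdot)\equiv0\}$ are closed, so by
Baire's theorem one of them has an interior point. By analyticity,
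$\partial_t^kA=0$ on all of $\Omega$. A $C^\infty$ convex body in odd
dimension whose section functions are polynomials of bounded degree is
an ellipsoid \cite[Theorem~3.7]{KMY}.
\end{proof}

\section{An Euler class obstruction}\label{sec:euler}

In this section $n\ge3$ is odd. Fix $\delta\ne\frac12\vol K$ and a base
point $H_0\in Y_\delta\cap P^\circ$. We consider two choices of a smooth
variety $B$ mapping to $P$. The first is $B=P$. The second, available
when $Y_\delta$ is algebraic, is a resolution of the normalization of
the Zariski closure of $Y_\delta$ which does not change the smooth
locus. In both cases $Y_\delta$ is a compact subset of $B$, in the second
case by Lemma~\ref{lem:lift}. Let $B^\circ$ be the inverse image
of $P^\circ$.

\begin{proposition}\label{prop:euler}
Let $\mathcal N$ be a connected open neighborhood of $Y_\delta$ in $B$.
If a linear form $\beta$ on $\mathsf H$ is invariant under
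$\pi_1(\mathcal N\cap B^\circ,H_0)$, then $\beta(v)=0$.
\end{proposition}

\begin{proof}
The sections $\tX_H$ form a divisor in $\tX\times B$, which contains
\[
 E=\{(x,H):H\in Y_\delta,\ x\in M\cap H\}.
\]
This divisor is smooth over $B^\circ$. It is also smooth along $E$,
since every $H\in Y_\delta$ is transverse to $M$. Resolve it without
changing its smooth locus. We obtain a projective morphism
$f:\mathcal X\to B$ with $\mathcal X$ smooth and
$E\subset f^{-1}(\mathcal N)$.

Let $\mathcal L$ be the local system $R^df_*\C$ on $B^\circ$, and let
$j:B^\circ\to B$ be the inclusion. By the decomposition theorem
\cite[Theorem~6.2.5]{BBD}, the complex $Rf_*\C$ has a direct summand
$\mathrm{IC}(\mathcal L)[-d]$. Here the intersection complex is
normalized to restrict to $\mathcal L$ in degree zero. It has no
cohomology sheaves in negative degrees, and its cohomology sheaf in
degree zero is $j_*\mathcal L$. It follows that the restriction map
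\[
 H^d\bigl(f^{-1}(\mathcal N);\C\bigr)\longrightarrow
 H^0(\mathcal N\cap B^\circ;\mathcal L)
\]
is surjective. Thus $\beta$ is the restriction to $\tX_{H_0}$ of a
cohomology class $\widetilde\beta$ on $f^{-1}(\mathcal N)$.

The map
\[
 (x,(\xi,t))\longmapsto
 \left(\xi,\frac{x-c(\xi,t)}{|x-c(\xi,t)|}\right)
\]
is a homeomorphism from $E$ onto the unit tangent bundle of $\Sph$.
Since $n$ is odd, this bundle has Euler number $2$, and the Gysin
sequence gives $H_d(E;\Q)=0$. The fiber $M\cap H_0$ is therefore
rationally null-homologous in $f^{-1}(\mathcal N)$. Hence
$\beta(v)=\widetilde\beta([M\cap H_0])=0$.
\end{proof}

\begin{corollary}\label{cor:infinite}
If $v\ne0$, its orbit under $\pi_1(B^\circ,H_0)$ is infinite.
\end{corollary}

\begin{proof}
Suppose that the orbit is finite. The group then acts through a finite
quotient on the rational span $W$ of the orbit, and preserves a positive
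definite form $(\ ,\ )$ on $W$. The monodromy of a smooth projective
family over a smooth algebraic base is semisimple
\cite[Theorem~4.2.6]{DeligneHodge}. Hence there is an equivariant
projection $p:H_d(\tX_{H_0};\Q)\to W$.

The linear form $\beta(h)=(ph,v)$ is invariant under the stabilizer of
$v$, and $\beta(v)>0$. If $\mathcal N$ is small enough, then $v$ is a
flat section over $\mathcal N\cap B^\circ$. The stabilizer thus contains
the image of $\pi_1(\mathcal N\cap B^\circ,H_0)$, contrary to
Proposition~\ref{prop:euler}.
\end{proof}

\section{Periods vanishing on a level}\label{sec:levels}

Throughout this section, $n\ge3$ is odd and $K$ is not an ellipsoid.
By Proposition~\ref{prop:shan}, $v\ne0$.

\subsection{The branches of the volume function}

Fix a base point $H\in\Omega^\circ$. Let $\Ucal$ be the
finite-dimensional complex vector space of germs spanned by $1$ and all
continuations of $V$ along loops in $P^\circ$. Let
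$\Gamma\subset\mathrm{GL}(\Ucal)$ be the monodromy group, let $G^\circ$
be the identity component of its Zariski closure, and put
$\Gamma^\circ=\Gamma\cap G^\circ$. The group $\Gamma^\circ$ has finite
index in $\Gamma$, and each of its subgroups of finite index is Zariski
dense in $G^\circ$. Let $\mathsf V\subset\mathsf H$ be the span of the
monodromy orbit of $v$.

\begin{lemma}\label{lem:form}
The intersection form is nondegenerate on $\mathsf V$. There is an
equivariant linear map $\sigma:\Ucal\to\mathsf V$ with $\sigma(1)=0$ and
$\sigma(V)=v$.
\end{lemma}

\begin{proof}
By semisimplicity, $\mathsf V$ has an invariant complement $\mathsf V'$
in $\mathsf H$. Conjugating \eqref{eq:PL} by a loop $g$ gives the same
formulas with $g\gamma$ and $gv$ in place of $\gamma$ and $v$. For
$h\in\mathsf V'$ we obtain
$\langle h,gv\rangle gv\in\mathsf V\cap\mathsf V'=0$. Thus
$\mathsf V'$ is orthogonal to $\mathsf V$, which proves the first
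assertion.

Suppose that $a$ lies in the span of the orbit of $\gamma$ and that
$V_a$ is constant. Then $V_a$ is fixed by monodromy, so \eqref{eq:PL}
gives $\langle\partial a,gv\rangle\,gV=0$ for every $g$. Since $gV\ne0$,
the first assertion implies $\partial a=0$. The rule
$\sigma(z+V_a)=\partial a$, for $z\in\C$, is therefore well defined.
\end{proof}

Write $\langle U,U'\rangle=\langle\sigma U,\sigma U'\rangle$ for the
induced invariant alternating form on $\Ucal$. Set
\[
 O=G^\circ V,\qquad \Wcal=\Wcal_H=\C\cdot1+\Span O.
\]
Continuation along a path that takes the germ of $V$ at $H$ to its germ
at $H'\in\Omega^\circ$ takes $\Wcal_H$ to $\Wcal_{H'}$. The following
lemma adapts the usual argument for groups generated by symplectic
transvections; compare \cite[Section~5]{DeligneWeil}.

\begin{lemma}\label{lem:orbit}
The set $\Gamma^\circ V$ is Zariski dense in $\Span O$, and there is
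$\alpha\in O$ with $\langle V,\alpha\rangle\ne0$.
\end{lemma}

\begin{proof}
Put $\tau_\alpha^z(U)=U+z\langle U,\alpha\rangle\alpha$. By
\eqref{eq:PL}, $\tau_V^z\in\Gamma$ for all integers $z$. Hence
$\tau_V^z\in G^\circ$ for all $z\in\C$. By conjugation,
$\tau_\alpha^z\in G^\circ$ whenever $\alpha\in\Gamma V\cup O$.

By Lemma~\ref{lem:form}, some $\alpha\in\Gamma V$ satisfies
$\langle V,\alpha\rangle\ne0$. For suitable $z,z'$ we have
$\tau_\alpha^z(V)=V+\alpha$ and $\tau_V^{z'}(V+\alpha)=\alpha$.
Thus $\alpha\in O$.

The orbit $O$ is irreducible, so the elements $\alpha'\in O$ with
$\langle V,\alpha'\rangle\ne0$ are dense in it. Differentiating
$\tau_{\alpha'}^z(V)$ at $z=0$ shows that each such $\alpha'$ is tangent
to $O$ at $V$. Hence $\dim O=\dim\Span O$. Since $\Gamma^\circ V$ is
Zariski dense in $O$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:independent}
There is $U\in\Wcal$ with $dU\wedge dV\not\equiv0$.
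\end{proposition}

\begin{proof}
Moving the base point $H$, we may assume that
$\delta=V(H)\ne\frac12\vol K$. Take $\alpha$ as in
Lemma~\ref{lem:orbit}, and suppose that $d\alpha\wedge dV=0$. Then
$\alpha=\varphi\circ V$ near $H$, with $\varphi$ holomorphic on a disk
about $\delta$. Choose a connected neighborhood $\mathcal N\subset P$ of
$Y_\delta$ on which $V$ is holomorphic and takes values in this disk.
Then $\varphi\circ V$ is a single-valued continuation of $\alpha$ to
$\mathcal N$. The linear form $\langle\sigma\alpha,\cdot\rangle$ is
therefore invariant under $\pi_1(\mathcal N\cap P^\circ,H)$. It does not
vanish on $v$, which contradicts Proposition~\ref{prop:euler} with $B=P$.
\end{proof}

\subsection{Linear relations along a level}

We need a local version of the classical fact that a general hyperplane
section of a nondegenerate variety spans its hyperplane. For a
holomorphic function $U$, consider the vector fields
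\[
 R_{ij}=(\partial_iU)\partial_j-(\partial_jU)\partial_i.
\]
Given a holomorphic map $u$ to $\C^r$, let $\Lambda(p,U)\subset\C^r$ be
the span of the vectors $(Ru)(p)$, where $R$ runs over all nonempty
compositions of the $R_{ij}$. If $dU(p)=0$, then $\Lambda(p,U)=0$.
Otherwise the $R_{ij}$ span the tangent spaces of the level set of $U$
near $p$. In that case $u(p)+\Lambda(p,U)$ is the affine span of the
image under $u$ of the germ of this level set.

\begin{lemma}\label{lem:bertini}
Let $u=(u_1,\dots,u_r)$ be holomorphic on a ball. Suppose that
$1,u_1,\dots,u_r$ are linearly independent and that $du$ has rank at
least two somewhere. Then $\dim\Lambda(p,U)\ge r-1$ for some point $p$
and some linear combination $U$ of the $u_i$.
\end{lemma}

\begin{proof}
By the constant rank theorem, we may assume that $u$ embeds a ball of
dimension at least two as a submanifold $\Sigma\subset\C^r$. No open
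subset of $\Sigma$ lies in an affine hyperplane. For an affine hyperplane
$h$ through $p\in\Sigma$, write $\Lambda(p,h)$ for the space defined by
an equation of $h$. Let $s$ be its maximal dimension. This maximum is
attained on a dense open subset of the connected manifold of such pairs
$(p,h)$.

The triples $(p,q,h)$ with $p,q\in\Sigma\cap h$ and $p\ne q$ also form a
connected complex manifold. On it, the condition
\begin{equation}\label{eq:secant}
 \dim\bigl(\Lambda(p,h)+\C(q-p)\bigr)\le s
\end{equation}
defines a closed analytic subset. Suppose that $h_0$ is transverse to
$\Sigma$ at $p_0$. There is a neighborhood $\Sigma_0$ of $p_0$ such that,
for all $h$ near $h_0$, the section $\Sigma_0\cap h$ is transverse,
connected, and of positive dimension. For $p,q\in\Sigma_0\cap h$ we then
have $q-p\in\Lambda(p,h)$. Thus \eqref{eq:secant} holds on a nonempty
open set of triples, and hence for all triples.

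Choose affinely independent points $p,q_1,\dots,q_{r-1}\in\Sigma$, and
let $h$ be the hyperplane through them. Every hyperplane close to $h$
meets $\Sigma$ near each $q_i$. After a small perturbation we may
therefore assume that $\dim\Lambda(p,h)=s$. By \eqref{eq:secant}, all the
vectors $q_i-p$ belong to $\Lambda(p,h)$. Hence $s\ge r-1$.
\end{proof}

Call a point $H\in\Omega^\circ$ \emph{special} if some $U\in\Wcal_H$
which is not a scalar multiple of $V-V(H)$ vanishes on $Y_{V(H)}$
near $H$.

\begin{proposition}\label{prop:special}
\begin{enumerate}
\item If $Y_\delta$ is algebraic and $\delta\ne\frac12\vol K$, then every
point of $Y_\delta\cap P^\circ$ is special.
\item The set of special points has empty interior in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $B$ be the smooth model of the Zariski closure of $Y_\delta$ used
in Section~\ref{sec:euler}, and let $H\in Y_\delta\cap P^\circ$. The
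pullback of $V-\delta$ to $B$ vanishes near $H$. The same is therefore
true of $gV-\delta$ for every $g\in\pi_1(B^\circ,H)$.

Suppose that $H$ is not special. For $g$ in the subgroup of finite index
which maps into $\Gamma^\circ$, we have $gV\in\Wcal$, and hence
$gV-\delta=\chi(g)(V-\delta)$ for a scalar $\chi(g)$. Applying $\sigma$
gives $gv=\chi(g)v$. The class $v$ is nonzero and integral, and monodromy
acts by automorphisms of the integral lattice. Thus $\chi(g)=\pm1$. The
orbit of $v$ is then finite, contrary to Corollary~\ref{cor:infinite}.

(2) Suppose that all points of a small real ball in $\Omega^\circ$ are
special. Choose a basis $1,u_1,\dots,u_r$ of $\Wcal$ there, and define
$\Lambda$ using affine coordinates on $P$. At each point $p$ of the ball,
two independent elements of $\Wcal$ vanish on the level through $p$.
Thus $\dim\Lambda(p,V)\le r-2$.

Let $\mathcal Z\subset\Wcal$ consist of those $U$ for which all minors of
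order $r-1$ formed from the vectors $Ru$ vanish identically. The minors
for $V$ vanish on a real open set, so $V\in\mathcal Z$. The set
$\mathcal Z$ is Zariski closed and is preserved by adding constants.
It is also preserved by $\Gamma^\circ$, because identities persist under
analytic continuation, and continuation by $\Gamma^\circ$ changes $u$ by
an invertible affine map. Lemma~\ref{lem:orbit} gives
$\mathcal Z=\Wcal$. But $du$ has rank at least two somewhere, by
Proposition~\ref{prop:independent}. This contradicts
Lemma~\ref{lem:bertini}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

In the next proof, \emph{definable} refers to the o-minimal structure
$\R_{\mathrm{an},\exp}$, which admits analytic cell decomposition
\cite{DM}. Convergent integrals of semialgebraic functions over
semialgebraic families are definable functions of the parameters
\cite{CLR}, \cite[Theorem~1.3]{CM}. We use two standard consequences of
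o-minimality. A definable real function on a set of dimension at most
$n-1$ has only finitely many fibers of dimension $n-1$. The finite
members of a definable family of sets have bounded cardinality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A convex body whose boundary lies in $\{F=0\}$ is the closure of a union
of components of $\R^n\setminus\{F=0\}$. By Hardt's triviality theorem
\cite[Theorem~9.3.2]{BCR}, all pairs $(K,F)$ of this kind with
$\deg F\le D$ occur in one semialgebraic family $(K_s,F_s)$. The
functions $V$ and $c$ are definable on
\[
 \mathcal T=\{(s,H):H\in\Omega_{K_s}\}.
\]

Put $X_s=\{F_s=0\}\subset\C^n$. Apply Hardt's theorem again to partition
$\mathcal T$ into finitely many pieces over which the pairs
$(X_s,X_s\cap H)$ are semialgebraically trivial. Over each piece, choose
continuous semialgebraic families of relative cycles generating
$H_{n-1}(X_s,X_s\cap H;\C)$. The integrals $p_1,\dots,p_k$ of
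$\lambda_H$ over these cycles are definable. Refine the partition to a
cell decomposition, compatible with the projection to $s$, on whose cells
the $p_i$ are analytic. For each $s$ this partitions $\Omega_{K_s}$ into a
bounded number of cells.

Now let $K=K_s$ be a Nash body other than an ellipsoid, with $F=F_s$ its
irreducible equation. Discard the value $\delta=\frac12\vol K$, the
values for which $Y_\delta$ meets no open cell, and those for which
$F\circ c=0$ on $Y_\delta$. The analytic function $F\circ c$ is not
identically zero, by Lemma~\ref{lem:floating}(1). The discarded values
therefore form a finite set which depends definably on $s$. Its
cardinality is bounded in terms of $n$ and $D$.

Let $Y_\delta$ be one of the remaining algebraic levels. By
Lemma~\ref{lem:bad-level} and analyticity, $Y_\delta\cap P^\circ$ is dense
in $Y_\delta$. By Proposition~\ref{prop:special}(1), $Y_\delta$ has a
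special point in some open cell $C$.

Near a point of $C\cap\Omega^\circ$, the image under $\pi$ of any flat
section of $\mathsf A$ is a constant linear combination of the chosen
cycles. Hence $\Wcal$ is spanned there by linear combinations of
$1,p_1,\dots,p_k$. These combinations are analytic on all of $C$ and span
a space $\Wcal_C$. Continuation in a complex neighborhood of $C$, along
paths avoiding $\Delta$, shows that $\Wcal_C=\Wcal_H$ for every
$H\in C\cap\Omega^\circ$.

For any subspace $\Wcal'$ of $\Span(1,p_1,\dots,p_k)$, let
$C(\Wcal')$ be the set of $H\in C$ such that some $U\in\Wcal'$ which is
not a multiple of $V-V(H)$ vanishes on $Y_{V(H)}$ near $H$. Subspaces are
specified by matrices, so the sets $V(C(\Wcal'))$ form a definable family
in $s$ and $\Wcal'$. By Proposition~\ref{prop:special}(2), the set
$C(\Wcal_C)$ has dimension at most $n-1$. Each nonempty fiber of $V$ on
it is open in a level, and so has dimension $n-1$. Thus
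$V(C(\Wcal_C))$ is finite, and its cardinality is bounded in terms of
$n$ and $D$.

Summing over the cells bounds the number of algebraic levels. The
assertion about floating bodies follows from
Lemma~\ref{lem:floating}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
The floating bodies of a ball are balls, so by affine invariance the
condition is necessary. Conversely, let $F_j$ be polynomials of bounded
degree and of norm one vanishing on $\partial K_{\delta_j}$. Since
$K_{\delta_j}\to K$, a subsequential limit of the $F_j$ is a nonzero
polynomial vanishing on $\partial K$. By the observation at the start of
the preceding proof, $K$ and the $K_{\delta_j}$ are semialgebraic. Now
apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centroid}]
The identity $\partial_t(Vb)=Ac$ gives $V\partial_tb=A(c-b)$. Taking the
inner product with $\xi$ and using $t-\xi\cdot b>0$, we find
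\[
 c=b+\frac{t-\xi\cdot b}{\xi\cdot\partial_tb}\,\partial_tb.
\]
It is therefore enough to treat the case in which $c$ is semialgebraic.

Suppose that $K$ is not an ellipsoid. By \eqref{eq:dV}, the ratios of the
partial derivatives of $V$ in affine coordinates on $P$ are algebraic
functions. A subgroup $\Gamma'$ of finite index in $\Gamma^\circ$ fixes
their germs. Hence $d(gV)\wedge dV=0$ for all $g\in\Gamma'$. Since
$\Gamma'$ is Zariski dense in $G^\circ$, these branches and $1$ span
$\Wcal$. This contradicts Proposition~\ref{prop:independent}.
\end{proof}

For the last theorem we recall the Ax--Schanuel theorem in the form of
Bakker and Tsimerman \cite[Theorem~1.3]{BT}; see also
\cite[Theorem~A]{BCFN}. Consider an admissible graded-polarizable
variation of integral mixed Hodge structures on a smooth irreducible
variety $S$, with algebraic monodromy group $G$. In the frame bundle of
the associated algebraic flat vector bundle, the Zariski closure of a
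flat leaf has dimension $\dim S+\dim G$. If $Y\subset S$ is an
irreducible analytic germ which is Zariski dense in $S$, then the Zariski
closure of its lift to the leaf has dimension at least $\dim Y+\dim G$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:floating}(3), $V_L=\eta$ on the level $Y_\delta$ of
$K$. This level is Zariski dense in $P$. In particular, $K$ is not an
ellipsoid.

Carry out the construction of Section~\ref{sec:periods} for both bodies,
using the same resolution if their hypersurfaces $X_K$ and $X_L$
coincide. Let $S$ be a nonempty affine open subset of
$P_K^\circ\cap P_L^\circ$, and choose a base point of $Y_\delta$ lying
over $S$. The relative cohomology groups $H^{n-1}(Z,Z_H)$ of the two
bodies form variations of geometric origin, so the Ax--Schanuel theorem
applies to their direct sum.

Let $\mathcal R$ be the coordinate ring of the Zariski closure of a flat
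leaf. It is a finitely generated domain of germs at the base point, and
monodromy acts on it by automorphisms. It contains all the periods $V_a$,
because $\lambda_H$ defines an algebraic de Rham class. Let
$\mathfrak p\subset\mathcal R$ be the prime ideal of germs vanishing on
the complexification of $Y_\delta$. By the Ax--Schanuel theorem,
$\mathfrak p$ has height at most one. It contains $V_K-\delta$ and
$V_L-\eta$.

We claim that there are a product $g$ of meridians of
$\overline X_K^{\,*}$, a period $\alpha\notin\mathfrak p$, and a linear
form $\kappa$ on $\mathsf A_K$ with $\kappa(\gamma)\ne0$, such that
\begin{equation}\label{eq:shear}
 g^kV_a=V_a+k\kappa(a)\alpha
 \qquad(a\in\mathsf A_K,\ k\in\mathbb Z).
\end{equation}
Suppose first that $n$ is odd. The conditions
$\langle V_K,\alpha\rangle\ne0$ and $\alpha\notin\mathfrak p$ define
Zariski open subsets of $\Span O$. The first is nonempty by
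Lemma~\ref{lem:orbit}, and the second contains $V_K$. By the same lemma,
some branch $\alpha\in\Gamma^\circ V_K$ satisfies both. Take the
corresponding conjugate of the meridian in Lemma~\ref{lem:PL}.

If $n$ is even, we use the loop from Vassiliev's form of Newton's
argument \cite{Vassiliev,ABKVY}. Apply Lemma~\ref{lem:PL} to the
complementary caps $\gamma$ and $[M]-\gamma$. The product of the two
reflections is
\[
 a\longmapsto a+\epsilon\langle\partial a,v\rangle[M].
\]
Since $\partial[M]=0$, this gives \eqref{eq:shear} with $\alpha=\vol K$.
The claim is proved, and we may represent the meridians by loops in $S$.

There is now a scalar $\mu$ such that $g$ fixes $U=V_L-\mu V_K$. If
$X_K=X_L$, this follows from \eqref{eq:shear}. If $X_K\ne X_L$, biduality
shows that $\overline X_K^{\,*}$ is not contained in $\Delta_L$. Its
meridians are then trivial in $P_L^\circ$, and we take $\mu=0$.

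Suppose that $U$ is not constant. Then $U-\eta+\mu\delta$ is a nonzero
element of $\mathfrak p$, so $\mathfrak p$ is one of the finitely many
minimal primes over it. These primes are permuted by $g$. Hence
$g^k\mathfrak p=\mathfrak p$ for some $k\ge1$, and
\[
 k\kappa(\gamma)\alpha=g^k(V_K-\delta)-(V_K-\delta)\in\mathfrak p.
\]
This is a contradiction.

Thus $U$ is constant, and $A_L=\mu A_K$ near the base point. The set
$\Omega_K\cap\Omega_L$ is connected, since its fibers over $\Sph$ are
intervals containing the common level. The identity therefore holds
throughout this set, and $\mu>0$. A compact analytic hypersurface
contains no segment. Consequently each of $A_K(\xi,\cdot)$ and
$A_L(\xi,\cdot)$ is positive on its own interval and tends to zero at
the endpoints. The two intervals must coincide for every $\xi$,
and so $K=L$.
\end{proof}

\section{An unbounded body with algebraic levels}\label{sec:example}

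Proposition~\ref{prop:euler} uses the whole sphere of directions. The
following example shows that no argument confined to small caps can
prove Theorem~\ref{thm:main}, or reduce it to the case of an algebraic
volume function.

\begin{proposition}
For every $n\ge2$ there is a closed convex set in $\R^n$, with smooth
strictly convex semialgebraic boundary, for which the volume of the
bounded caps is a transcendental function with algebraic level sets.
\end{proposition}

\begin{proof}
Take the set bounded by the classical \c Ti\c teica hypersurface,
\[
 K=\{x\in(0,\infty)^n:x_1\cdots x_n\ge1\}.
\]
Its bounded caps correspond to directions with all $\xi_i>0$. Positive
diagonal matrices of determinant one preserve $K$. Hence
\[
 V(\xi,t)=\Phi\bigl(t\,(\xi_1\cdots\xi_n)^{-1/n}\bigr),
\]
where $\Phi$ is analytic and strictly increasing on $(n,\infty)$. Each
level lies in a hypersurface
$t^n=\mathrm{const}\cdot\xi_1\cdots\xi_n$.

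The difference $t^n/n!-\Phi(t)$ is the volume of the part of the simplex
$\{x_i>0,\ \sum x_i\le t\}$ on which $x_1\cdots x_n<1$. This simplex lies
between the cubes $(0,t/n)^n$ and $(0,t)^n$. For $a>1$,
\[
 \vol\{x\in(0,a)^n:x_1\cdots x_n<1\}
 =\sum_{j=0}^{n-1}\frac{(n\log a)^j}{j!}.
\]
Thus $t^n/n!-\Phi(t)$ has exact order $(\log t)^{n-1}$ as $t\to\infty$,
which is impossible for an algebraic function.
\end{proof}

\begin{remark}
For even $n$, the Euler number of $\Sph$ is zero and
Proposition~\ref{prop:euler} fails: the form $\langle v,\cdot\rangle$ is
invariant near a level and does not vanish on $v$. It remains open
whether Theorem~\ref{thm:main} holds in all even dimensions. In odd
dimensions, we do not know whether a Nash body other than an ellipsoid
can have an algebraic level with $\delta\ne\frac12\vol K$.
\end{remark}

\end{document}
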